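# Magnetic moments of the spin-1/2 singly charmed baryons at next-to-next-to-leading order in covariant baryon chiral perturbation theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the magnetic moments of the spin-1/2 singly charmed baryons through next-to-next-to-leading order (NNLO) in covariant baryon chiral perturbation theory, with antitriplet, sextet and spin-3/2 sextet intermediate states. This is one order beyond the existing covariant result. It also completes the heavy baryon NNLO result, which lacks recoil, the SU(3) splittings of the baryon masses and $\Xi_c$–$\Xi_c'$ mixing. We show that the suitably renormalized loop corrections to the antitriplet vanish in the heavy quark limit, so no intermediate multiplet has to be discarded. One combination of moments contains no NNLO low energy constant, and we find ${\rm Re}\,[\mu_{\Sigma_c^0}+\mu_{\Omega_c^0}-2\mu_{\Xi_c'^0}]=-0.15(7)\,\mu_N$. With recent continuum lattice QCD data this gives $\mu_{\Xi_c'^0}=-0.70(6)(4)\,\mu_N$.

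## I. INTRODUCTION

The magnetic moments of charmed baryons may soon be measured. The proposed ALADDIN experiment aims to determine those of the $\Lambda_c^+$ and $\Xi_c^+$ from spin precession in bent crystals [1,2]. Lattice QCD has also progressed. The single-spacing simulations of Refs. [3,4] have been followed by continuum-extrapolated results for the $\Sigma_c$ and $\Omega_c$ [5].

These moments have been studied in quark and soliton models and with QCD sum rules (see, e.g., Refs. [6–8]). In chiral perturbation theory (ChPT), the leading loops were obtained in Refs. [9,10]. Wang *et al.* [11,12] reached NNLO in the heavy baryon (HB) scheme. They used static baryons, multiplet-averaged masses and no mixing. Shi, Xiao and Geng [13] performed a covariant calculation at next-to-leading order (NLO). They found a loop correction of about $-1.2\,\mu_N$ for the $\Lambda_c^+$, although heavy quark symmetry requires its moment to be of order $1/m_c$. The final numbers of both Ref. [11] and Ref. [13] omit the loops that connect the antitriplet with the sextet. Reference [13] also had to exclude the lattice value of $\mu_{\Xi_c'^0}$ from its fit.

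In the one-baryon sector, power counting can be maintained with the HB [14], infrared [15] or extended-on-mass-shell (EOMS) [16] scheme. The last keeps the relativistic analytic structure, and it has been applied at NNLO to the moments of the light octet [17]. Here we give what is, to our knowledge, the first covariant and the first complete NNLO calculation for the singly charmed baryons. A constant background field reduces all the loops to a few short numerators.

Section II contains the Lagrangians and the NNLO formula. Its consequences are worked out in Sec. III and summarized in Sec. IV. The loop functions are derived in the Appendix. Equations and numbers quoted from Ref. [13] refer to its arXiv version of December 2018.

## II. THEORETICAL FORMALISM

For a baryon $B$ of mass $M$ and charge $Q_B$, we write $\mu_B=[Q_B+F_2^B(0)]/M$ in units of $e/2$. Multiplication by the proton mass $m_p$ converts this to nuclear magnetons. We assume isospin symmetry and count meson masses and the splittings between multiplets as $O(p)$ [18]. Leading order is $O(p^2)$ and NNLO is $O(p^4)$.

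The multiplets $B_{\bar3}$, $B_6$ and $B_6^{*\mu}$ are unit-normalized tensors with two light flavor indices, antisymmetric for $\bar 3$ and symmetric otherwise. Flavor matrices act on the first index. With $\Pi_\mu=iD_\mu$, $u=e^{i\lambda^a\phi^a/2F}$ and $u_\mu=-\lambda^aD_\mu\phi^a/F+\dots$, the lowest order baryon Lagrangian is [19,13]

$$
\begin{aligned}
{\cal L}^{(1)}={}&\sum_{r=\bar3,6}\bar B_r(\slashed\Pi-m_r)B_r-\bar B_6^{*\mu}K_{\mu\nu}B_6^{*\nu}+\frac{g_1}{2}\bar B_6\slashed u\gamma_5B_6\\
&+\frac12\Big[\sqrt2g_2\bar B_6\slashed u\gamma_5B_{\bar3}+g_3\bar B_6^{*\mu}u_\mu B_6+\sqrt2g_4\bar B_6^{*\mu}u_\mu B_{\bar3}+{\rm h.c.}\Big],\\
K_{\mu\nu}={}&g_{\mu\nu}(\slashed\Pi-m_{6^*})-\gamma_\mu\Pi_\nu-\Pi_\mu\gamma_\nu+\gamma_\mu(\slashed\Pi+m_{6^*})\gamma_\nu .
\end{aligned}\tag{1}
$$

The $6^*6^*$ axial vertex does not enter. The $\bar3\bar3$ vertex vanishes in the heavy quark limit; it can be restored by adding the corresponding couplings to the sums below. The emission $B\to a\phi$ has the coupling

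$$c_{aB}=\frac{g\,\zeta_{aB}}{2F},\qquad \zeta_{aB}=\langle a|\lambda_\phi|B\rangle ,\tag{2}$$

where $g=g_1,\sqrt2g_2,g_3$ or $\sqrt2g_4$. Here $\lambda_\phi$ is $\lambda^3$ for $\pi^0$, $\lambda^8$ for $\eta$, and $\sqrt2$ times a flavor-changing matrix unit for the other mesons.

Let $f_{\mu\nu}=-eF_{\mu\nu}$ and $\sigma f=\sigma^{\mu\nu}f_{\mu\nu}$. The relevant $O(p^2)$ terms are

$$
\begin{aligned}
{\cal L}^{(2)}={}&\frac{\kappa_{ab}}4\,\bar B_a\sigma fB_b-\frac{i\kappa_{ab}}2\bar B_a^{*\mu}f_{\mu\nu}B_b^{*\nu}+\Big[\frac{i\kappa_{ab}}2\bar B_a^{*\mu}f_{\mu\nu}\gamma^\nu\gamma_5B_b+{\rm h.c.}\Big]\\
&+\sum_{r=\bar3,6}\frac{ib_r}{8}\bar B_r\sigma^{\mu\nu}[u_\mu,u_\nu]B_r+\text{mass terms}.
\end{aligned}\tag{3}
$$

For $a$ in multiplet $r$ and $b$ in multiplet $s$,

$$\kappa_{ab}=d_{rs}\,q_{ab}+\bar d_{rs}\,\langle a|b\rangle,\qquad q_{ab}=\langle a|Q|b\rangle,\qquad Q={\rm diag}(\tfrac23,-\tfrac13,-\tfrac13).$$

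Chiral symmetry replaces $Q$ by $\frac12(u^\dagger Qu+uQu^\dagger)$. The tree-level moments are $\mu^0_{ab}=\kappa_{ab}+\delta_{ab}e_a/M_a$, where $e_a$ is the charge of $a$. The $O(p^3)$ contact terms only shift $d_{rs}$ and $\bar d_{rs}$. The $O(p^4)$ ones are linear in the quark mass matrix $\chi$:

$$\mu_B^{\rm ct}=\langle B|\,s_1Q\chi+s_2\,Q\otimes\chi+s_3\chi+s_4Q\,{\rm Tr}\chi+s_5{\rm Tr}(Q\chi)+s_6{\rm Tr}\chi\,|B\rangle .\tag{4}$$

Each multiplet has its own set of low energy constants (LECs) $s_i$.

The mass terms in Eq. (3) split the multiplets, and they also mix $\Xi_c$ with $\Xi_c'$ [20]. The mixing element is $O(p^2)$ and the level spacing is $O(p)$, so the angle $\theta$ is $O(p)$. **Mixing therefore enters the moments already at NLO.** Its effect is familiar in quark models [6,2], but it is absent from Refs. [9–11,13]. We diagonalize the mass matrix and rotate $c_{aB}$ and $\kappa_{ab}$ to that basis. Physical masses may then be used in the loops, since the difference is $O(p^5)$.

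A graph with $N$ loops and baryon vertices of orders $n_i$ has order $2N+1+\sum_i(n_i-1)$. We thus need the one-loop graphs with at most one $O(p^2)$ vertex. The $O(p^2)$ vertices omitted from Eq. (3) do not contribute, for the following reasons.

- Spin-independent two-meson vertices give tadpoles with no Pauli term at this order.
- One-meson vertices with an extra derivative can be absorbed into the $g_i$ and contact terms, because each on-shell $B\to a\phi$ amplitude has a single structure.
- By parity, a vertex with one meson and one field strength couples to the electric field. It couples to the magnetic field only with an extra factor $k/M$.

Transitions of an external leg into the nonpropagating part of $B_6^{*\mu}$ have no small denominator and start at $O(p^5)$.

The remaining graphs are evaluated in the Appendix. Their sum is the main result of this work:

$$
\boxed{\begin{aligned}
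\mu_B={}&\mu^0_{BB}+\mu_B^{\rm ct}+\frac{b_r-d_{rr}/2}{16\pi^2F^2}\sum_{\phi=\pi,K}\langle B|\tau_\phi|B\rangle L_\phi\\
&+\frac1{16\pi^2}\sum_\phi\bigg\{\sum_ac_{aB}^2\Big[e_\phi\Phi_a+e_a\Psi_a+\frac{Q_B}{M^2}T_a^V-\mu^0_{BB}\,\partial_MT_a\Big]\\
&\qquad+\sum_{a,b}c_{aB}c_{bB}\,\kappa_{ab}V_{ab}+2\sum_{B'\neq B}\sum_a\frac{c_{aB}c_{aB'}\,\kappa_{BB'}}{M_{B'}-M}\,T_a\bigg\}.
\end{aligned}}\tag{5}
$$

Here $\tau_\pi={\rm diag}(1,-1,0)$, $\tau_K={\rm diag}(1,0,-1)$, $L_\phi=m_\phi^2\ln(m_\phi^2/\lambda^2)$, and $\lambda$ is the renormalization scale. The labels $a,b$ run over all three multiplets, and $B'$ is the mixing partner of $B$, if there is one. The function $\Phi$ comes from the meson current, $\Psi$ from the minimal baryon current, $T$ and $T^V$ from the self-energy, and $V$ from the magnetic vertices inside the loop. They are given in Eqs. (A5), (A9) and (A10). Equation (5) does not use heavy quark relations among the couplings.

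To specify the renormalization, let $m$ be the meson mass and $R$ the intermediate baryon mass. Set $\delta=R-M$ and $\hat\delta=(R^2-M^2-m^2)/2M$, and define

$$
\begin{aligned}
{\cal K}(\delta)&=\delta\Big(2-\ln\frac{m^2}{\lambda^2}\Big)+2\sqrt{m^2-\delta^2}\,\arccos\frac\delta m ,\\
{\cal J}(\delta)&=\tfrac23(m^2-\delta^2){\cal K}-\tfrac13\delta L_\phi+m^2\delta-\tfrac49\delta^3,\qquad
{\cal J}'(\delta)=-2\delta{\cal K}-L_\phi+m^2 .
\end{aligned}\tag{6}
$$

These are continued with $m^2\to m^2-i0$. We write ${\cal J}[\delta_a,\delta_b]=[{\cal J}(\delta_a)-{\cal J}(\delta_b)]/(\delta_a-\delta_b)$. Up to polynomials in $m^2$ and $\delta$, the Appendix shows that through $O(p^4)$

$$
\begin{aligned}
&\Phi_{1/2}\simeq-4\frac{R^2}{M^2}{\cal K}(\hat\delta)-\frac{3L_\phi}{M},\qquad
\Phi_{3/2}\simeq\frac43\frac RM{\cal K}(\hat\delta)+\frac{L_\phi}{3M},\\
&T_a\simeq n_a{\cal J}(\delta_a),\qquad V_{ab}\simeq v_{ab}{\cal J}[\delta_a,\delta_b],\qquad \Psi_a\simeq V_{aa}/M,\qquad T^V_a/M^2\simeq0 .
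\end{aligned}\tag{7}
$$

The coefficients are $n_a=3,2$ for spin $\frac12,\frac32$, and $v_{ab}=1,-\frac43,-\frac{10}9$ for spins $(\frac12,\frac12),(\frac32,\frac12),(\frac32,\frac32)$. At this order $\Psi$ simply completes $\kappa_{aa}$ to $\mu_{aa}^0$.

After $\overline{\rm MS}$ subtraction, we subtract from each covariant function the polynomial that makes Eq. (7) hold as written. Its degree in the small scales is two, or three for $T$. All higher order terms are kept. The constant term is the usual EOMS subtraction. The other terms are finite shifts of LECs. Indeed, with a common $F$, a polynomial summed over complete multiplets is SU(3) covariant and analytic in $\chi$. To first order in $\chi$ it therefore has the form of the tree-level terms.

## III. RESULTS AND DISCUSSIONS

We first examine the heavy quark limit. There the two sextets combine into the field $B_6^{*i}-\sigma^iB_6/\sqrt3$, and the light quark operators act only on its vector index [19]. This gives $g_3=\frac{\sqrt3}2g_1$, $g_4=-\sqrt3g_2$ and

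$$
\begin{aligned}
&\mu^0_{66}=\mu_6q-\tfrac13\mu_Q,&&\mu^0_{6^*6^*}=\tfrac32\mu_6q+\mu_Q,&&\mu^0_{6^*6}=\tfrac{\sqrt3}2\mu_6q-\tfrac2{\sqrt3}\mu_Q,\\
&\mu^0_{\bar3\bar3}=\mu_Q,&&\mu^0_{6\bar3}=\mu_Tq,&&\mu^0_{6^*\bar3}=-\sqrt3\mu_Tq,
\end{aligned}\tag{8}
$$

where $q=q_{ab}$ and $\mu_Q$ is the charm quark moment.

Consider an antitriplet baryon, and let $\delta$ and $\delta_*$ belong to a sextet state $a$ and its spin-3/2 partner. Inserting Eqs. (7) and (8), the diagonal loops of Eq. (5) become, up to $O(1/M)$,

$$
\begin{aligned}
\sum_{\phi,a}\frac{g_2^2\zeta_{aB}^2}{32\pi^2F^2}\Big\{&4e_\phi\big[{\cal K}(\delta_*)-{\cal K}(\delta)\big]+\mu_6q_{aa}\big({\cal J}'(\delta)-5{\cal J}'(\delta_*)+4{\cal J}[\delta,\delta_*]\big)\\
&+\tfrac83\mu_Q\big({\cal J}'(\delta)+{\cal J}'(\delta_*)-2{\cal J}[\delta,\delta_*]\big)\Big\}.
\end{aligned}\tag{9}
$$

The mixing loop is proportional to $3g_1g_2{\cal J}(\delta)+2g_3g_4{\cal J}(\delta_*)=3g_1g_2[{\cal J}(\delta)-{\cal J}(\delta_*)]$. The tadpole couplings of the antitriplet are themselves $O(1/m_c)$, since they involve the heavy quark spin.

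Every bracket vanishes at $\delta_*=\delta$, and the term with $\mu_Q$ vanishes to second order. Since $\delta_*-\delta=O(1/m_c)$, **the loop corrections to the antitriplet vanish in the heavy quark limit through NNLO.** The first bracket is the NLO cancellation of Refs. [9,10].

This clarifies the large $\Lambda_c^+$ correction of Ref. [13]. Expanded at $m=0$, the baryon pole functions of that work contain

$$H^{(d)}\supset\frac{M\delta}{4\pi^2},\qquad H^{(e)}\supset-\frac{7M\delta}{108\pi^2}\Big(2+5\ln\frac{M^2}{\lambda^2}\Big).$$

These terms contribute to $\mu_B$ even as $M\to\infty$, and they do not cancel between $6$ and $6^*$. They are local and belong to the LECs. If they are kept and divided by different $F_\pi^2$, $F_K^2$ and $F_\eta^2$, they produce spurious SU(3) breaking. Our subtraction removes them.

We next turn to the combination

$${\cal U}=\mu_{\Sigma_c^0}+\mu_{\Omega_c^0}-2\mu_{\Xi_c'^0}.\tag{10}$$

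It vanishes at NLO in the HB scheme [10] and at first order in $m_s$ in the soliton model [7]. Reference [11] noted that, apart from isospin, the NLO relations fail at NNLO. We now show that the failure of this one is calculable, in analogy with the Okubo relation of the light octet [21].

The three baryons form a $U$-spin triplet. The matrix $Q$ is a $U$-spin scalar, while $\chi$, $\tau_\pi$ and $\tau_K$ contain only scalar and vector parts. Hence every term in the first line of Eq. (5) is linear in $U_3$ and drops out of ${\cal U}$. **No NNLO constant enters ${\cal U}$.** The last term of Eq. (5) drops out too, because $q_{\Xi_c'^0\Xi_c^0}=0$. Apart from $O(\theta^2)$, mixing only adds $4\theta$ times the neutral transition moment. That moment is $0.009(13)\,\mu_N$ on the lattice [4], and we neglect this term.

**TABLE I.** Flavor weights $\zeta^2$ from Eq. (2), given as (sextet, antitriplet) for the intermediate baryon.

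| | $\pi^-$ | $K^-$ | $\pi^0$ | $K^0,\bar K^0$ | $\eta$ |
|---|---|---|---|---|---|
| $\Sigma_c^0$ | (1, 1) | (0, 0) | (1, 0) | (1, 1) | (1/3, 0) |
| $\Xi_c'^0$ | (1/2, 1/2) | (1/2, 1/2) | (1/4, 1/4) | (2, 0) | (1/12, 3/4) |
| $\Omega_c^0$ | (0, 0) | (1, 1) | (0, 0) | (1, 1) | (4/3, 0) |

We evaluate ${\cal U}={\cal U}_{\rm ch}+{\cal U}_0$ with Eqs. (7) and (8) and Table I. In the graphs that start at $O(p^4)$, multiplet-averaged masses suffice. The charged mesons then cancel in those graphs, because the $ud$ and $us$ intermediate states have equal tree-level moments. They contribute only through $\Phi$:

$${\cal U}_{\rm ch}=\frac{m_p}{64\pi^2F^2}\Big[g_1^2(4U_6-U_{6^*})+8g_2^2U_{\bar3}\Big]\mu_N .\tag{11}$$

Here $U_r$ is the sum of the first two entries in row $r$ of Table II minus the last two. The neutral mesons enter with weights $\pm(\frac12,-2,\frac32)$ for $(\pi,K,\eta)$, the upper sign being for the sextets. With $\Delta_{\rm GMO}X=X_\pi-4X_K+3X_\eta$,

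$$
\begin{aligned}
{\cal U}_0=-\frac{\Delta_{\rm GMO}}{384\pi^2F^2}\Big\{&\mu_6g_1^2\big(4{\cal J}'(0)+\tfrac14{\cal J}'(\delta_3)-2{\cal J}[0,\delta_3]\big)-6\mu_6g_2^2{\cal J}'(-\delta_1)\\
&+4\mu_Qg_1^2\big({\cal J}'(0)+{\cal J}'(\delta_3)-2{\cal J}[0,\delta_3]\big)\Big\},
\end{aligned}\tag{12}
$$

where $\delta_1=m_6-m_{\bar3}$ and $\delta_3=m_{6^*}-m_6$.

The scale $\lambda$ cancels in Eq. (12) by the Gell-Mann–Okubo relation. At this order its coefficient in Eq. (11) is proportional to $2M_{\Xi_c'}-M_{\Sigma_c}-M_{\Omega_c}$, which is zero to first order in $\chi$. This confirms that no counterterm is needed.

We adopt the values of Ref. [13]: $g_1=0.98$, $g_2=-0.60$, $\delta_1=127$ MeV and $\delta_3=67$ MeV. We take $F=92.4$ MeV for all mesons and $\lambda=1$ GeV. The meson masses are $m_\pi=138$ MeV, $m_K=496$ MeV and the Gell-Mann–Okubo value $m_\eta=567$ MeV. The masses of $\Lambda_c,\Xi_c,\Sigma_c,\Xi_c',\Omega_c,\Sigma_c^*,\Xi_c^*$ are 2286, 2469, 2454, 2578, 2695, 2518 and 2646 MeV.

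Reference [5] gives the unit-charge moments $2.10(20)\,\mu_N$ for the light quarks in the $\Sigma_c$ and $-0.187(29)\,\mu_N$ for the charm quark in the $\Omega_c$. By Eq. (8), $\mu_6=2.10(20)\,\mu_N$ and $\mu_Q=0.374(58)\,\mu_N$.

**TABLE II.** Real parts, in GeV, of $(R/M)^2{\cal K}(\hat\delta)$ for $r=\bar3,6$ and of $(R/M){\cal K}(\hat\delta)$ for $r=6^*$. Columns give the external baryon and the emitted meson.

| $r$ | $\Sigma_c^0,\ \pi^-$ | $\Omega_c^0,\ K^-$ | $\Xi_c'^0,\ \pi^-$ | $\Xi_c'^0,\ K^-$ | $U_r$ |
|---|---|---|---|---|---|
| $6$ | 0.4180 | 1.1335 | 0.4188 | 1.1009 | 0.032 |
| $6^*$ | 0.6557 | 1.3701 | 0.6682 | 1.3362 | 0.021 |
| $\bar3$ | −0.7585 | 0.7552 | −0.2241 | 0.4848 | −0.264 |

The $\Sigma_c^0$ moment is complex because $\Sigma_c\to\Lambda_c\pi$ is open, and we quote real parts. Applied to ${\cal J}'(0)$, ${\cal J}'(\delta_3)$, ${\cal J}[0,\delta_3]$ and ${\cal J}'(-\delta_1)$, $\Delta_{\rm GMO}$ gives $-0.210$, $-0.162$, $-0.184$ and $-0.461$ GeV$^2$. Thus ${\cal U}_{\rm ch}=-0.115\,\mu_N$ and ${\cal U}_0=-0.032\,\mu_N$, and

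$${\cal U}=-0.15(7)\,\mu_N .\tag{13}$$

The error is an estimate. We assign 50% for higher orders in $m_K/4\pi F$ and $1/m_c$. The result is dominated by antitriplet intermediate states with their physical thresholds, which earlier analyses omitted.

With $\mu_{\Sigma_c^0}=-0.793(76)\,\mu_N$ and $\mu_{\Omega_c^0}=-0.746(46)\,\mu_N$ [5], we predict

$$\mu_{\Xi_c'^0}=-0.70(6)(4)\,\mu_N .\tag{14}$$

The first error treats the two inputs as fully correlated, and the second comes from Eq. (13). This is within one combined standard deviation of the lattice value $-0.599(71)\,\mu_N$ [4], which we did not use. Reference [13] obtained $-1.08\,\mu_N$ with all intermediate states and $-0.80\,\mu_N$ without the antitriplet. Our inputs with ${\cal U}=0$ would give $-0.77\,\mu_N$.

The lattice inputs contain only connected diagrams. Their extrapolation is linear in $m_\pi^2$ and does not describe the $\Lambda_c\pi$ threshold. These systematic effects are not included in Eq. (14).

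For the other four unknown moments, the present data do not fix the constants of Eq. (4), so we give NLO values including mixing. Mixing shifts $\mu_{\Xi_c^+}$ by $\Theta=2\theta\mu_{\Xi_c'^+\Xi_c^+}$ and $\mu_{\Xi_c'^+}$ by $-\Theta$. With $|\theta|=1.2(1)^\circ$ [22] and $|\mu_{\Xi_c'^+\Xi_c^+}|=0.729(103)\,\mu_N$ [4], we have $|\Theta|=0.031(5)\,\mu_N$. Its sign is not fixed by these data.

The first term of Eq. (9) adds $\epsilon_K$, $\epsilon_\pi$ and $-\epsilon_\pi-\epsilon_K$ to the $\Lambda_c^+$, $\Xi_c^+$ and $\Xi_c^0$ moments, where

$$\epsilon_\phi=\frac{m_pg_2^2}{16\pi^2F^2}\big[{\cal K}(\delta_1+\delta_3)-{\cal K}(\delta_1)\big]\mu_N ,\qquad \epsilon_\pi=0.030\,\mu_N,\quad\epsilon_K=0.009\,\mu_N .$$

The loops sum to zero over the antitriplet, as does the octet tree term. The NLO relations are therefore

$$
\begin{aligned}
\mu_{\Xi_c^+}-\mu_{\Lambda_c^+}&=\epsilon_\pi-\epsilon_K+\Theta,\\
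\mu_{\Lambda_c^+}+\mu_{\Xi_c^+}+\mu_{\Xi_c^0}&=3\mu_Q+\Theta,\\
\mu_{\Sigma_c^{++}}+\mu_{\Omega_c^0}-2\mu_{\Xi_c'^+}&=2\Theta .
\end{aligned}\tag{15}
$$

In the difference accessible to ALADDIN, mixing is larger than the loop term of $0.02\,\mu_N$.

For Table III we also use $\mu_{\Sigma_c^{++}}=1.32(13)\,\mu_N$ [5] and $\mu_{\Xi_c^+}-\mu_{\Xi_c^0}=0.043(30)\,\mu_N$ [4]. The charm current cancels in the latter. Our antitriplet values are larger than earlier ChPT results because of the new input, not the loops. The charm quark moment in the $\Omega_c$ found in Ref. [5] is about twice that of the older simulations.

**TABLE III.** Magnetic moments in $\mu_N$. Central values have $\Theta=0$. The first error is from the lattice inputs. The second is an estimate of mixing and higher orders; for the antitriplet it is mainly a 20% allowance for $1/m_c$ corrections to $\mu_Q$.

| | This work | Order | Ref. [13], case 2 | Lattice [4] |
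|---|---|---|---|---|
| $\Xi_c'^0$ | −0.70(6)(4) | NNLO | −0.803 | −0.599(71) |
| $\Xi_c'^+$ | 0.29(9)(10) | NLO | 0.390 | 0.315(141) |
| $\Lambda_c^+$ | 0.37(6)(8) | NLO | 0.235 | – |
| $\Xi_c^+$ | 0.40(6)(8) | NLO | 0.235 | 0.235(25) |
| $\Xi_c^0$ | 0.35(6)(8) | NLO | 0.192 | 0.192(17) |

## IV. SUMMARY

We have obtained the covariant NNLO expression for the magnetic moments of all nine spin-1/2 singly charmed baryons. It includes recoil, physical mass splittings, all three intermediate multiplets and $\Xi_c$–$\Xi_c'$ mixing. With the subtraction used here it respects heavy quark symmetry, and the anomalously large antitriplet loops of the NLO calculation disappear. The violation of equal spacing among the neutral sextet baryons involves no NNLO constant. It yields a value of $\mu_{\Xi_c'^0}$ compatible with the lattice result that the NLO fit had to exclude.

We have not performed a global fit. The numbers above follow from the closed forms in Eq. (7), and only ${\cal U}$ and $\mu_{\Xi_c'^0}$ are NNLO predictions. Continuum lattice results for the $\Xi_c'$ and the antitriplet would test Eq. (13) and constrain the remaining constants in Eq. (5).

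## APPENDIX: LOOP FUNCTIONS

**Background field.** Take $f_{\mu\nu}$ constant and purely magnetic in the frame $p=(M,\mathbf 0)$. A line of charge $e_i$ has $[\Pi_\mu,\Pi_\nu]=ie_if_{\mu\nu}$. The kernel of a function of $\Pi$ is a Schwinger phase [23] times the Fourier transform of its Weyl symbol. Symbols multiply as

$$X\star Y=XY+\tfrac i2e_if^{\mu\nu}\partial_\mu X\,\partial_\nu Y+O(f^2).$$

Let the meson carry $k=(\omega,\mathbf k)$ and the baryon $P=p-k=(E,-\mathbf k)$. Define

$$z=\slashed P,\quad y=P\cdot k,\quad w_\mu=f_{\mu\nu}k^\nu,\quad D=\frac1{k^2-m^2},\quad G=\frac1{P^2-R^2},\quad\langle X\rangle=\int\frac{d^dk}{i\pi^2}X .$$

The phases of the two lines combine into that of the external baryon. The loop therefore adds to the Lagrangian an operator with symbol $c^2\langle W^{\mu\nu}D_{\mu\nu}\rangle/16\pi^2$, where

$$D_{\mu\nu}=k_\mu\star D\star k_\nu=k_\mu k_\nu D+ie_\phi\big[\tfrac12f_{\mu\nu}D-(w_\mu k_\nu-w_\nu k_\mu)D^2\big].\tag{A1}$$

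For spin 1/2, $W^{\mu\nu}=\gamma^\mu(\slashed\Pi+R)^{-1}\gamma^\nu$. For spin 3/2, $W=-K^{-1}$. This includes every minimal coupling of the photon, also the one at the meson–baryon vertex. We shall use the symbol

$$(\slashed\Pi\mp R)^{-1}\ \to\ (z\pm R)G-\tfrac14e_aG^2\{\sigma f,z\pm R\},\tag{A2}$$

which follows from $\slashed\Pi^2=\Pi^2+\frac12e_a\sigma f$.

On the external spinor, $\slashed ku=(M-z)u$. Any polynomial in $z$ can be written as $X=X_0+X_1z$. Averaging over the direction of $\mathbf k$ gives

$$
\begin{aligned}
\bar uX\,\sigma f\,Yu&\to(X\circ Y)\,\bar u\sigma fu,&X\circ Y&=(X_0+X_1E)(Y_0+Y_1E)+\tfrac13X_1Y_1\mathbf k^2,\\
\bar uX\,i\slashed w\,Yu&\to(X\wedge Y)\,\bar u\sigma fu,&X\wedge Y&=\tfrac13(X_0Y_1-X_1Y_0)\mathbf k^2 .
\end{aligned}\tag{A3}
$$

We do this algebra in four dimensions. The difference from $d$ dimensions multiplies ultraviolet poles and is a polynomial in $m^2$. By Eq. (3), the contribution to $\mu_B$ is four times the coefficient of $\bar u\sigma fu$.

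**Self-energy.** At $f=0$ the symbol is $A_s(p^2)+\slashed pA_v(p^2)$. Put $T=A_s+MA_v$ and $T^V=MA_v$ at $p^2=M^2$. Substituting $\Pi^2=\slashed\Pi^2-\frac12Q_B\sigma f$ produces the Pauli term

$$-\tfrac12Q_B(A_s'+MA_v')\,\sigma f=-\frac{Q_B}{4M}\Big(\partial_MT-\frac{T^V}M\Big)\sigma f ,\tag{A4}$$

where $\partial_M$ is taken at fixed $R$ and $m$. Wave function renormalization adds $-\kappa_{BB}\partial_MT$ to the moment. Together these give the two self-energy terms in the square bracket of Eq. (5). The off-diagonal self-energy admixes $B'$ with amplitude $\sum c_{aB}c_{aB'}T_a/[16\pi^2(M_{B'}-M)]$, which gives the last term.

**Spin 1/2.** Let $h=(z-R)(M-z)$. At $f=0$, $W^{\mu\nu}k_\nu u=G\gamma^\mu hu$. The two field-dependent terms of Eq. (A1) then give $-\frac12(E+R)DG$ and $-2(1\wedge h)D^2G$. Equation (A2) gives $-\frac12[(M-z)\circ h]DG^2$. Using also $\slashed k(z-R)\slashed k=2y\slashed k-k^2(z+R)$, we find

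$$
\begin{aligned}
\Phi_{1/2}&=-\big\langle2(E+R)DG+\tfrac83(M+R)\mathbf k^2D^2G\big\rangle,&\Psi_{1/2}&=-2\big\langle[(M-z)\circ h]\,DG^2\big\rangle,\\
T^V_{1/2}&=\big\langle(2y\omega-k^2E)DG\big\rangle,&T_{1/2}&=T^V_{1/2}-R\langle k^2DG\rangle .
\end{aligned}\tag{A5}
$$

**Spin 3/2.** Following Ref. [24], contract $K_{\mu\nu}\psi^\nu=j_\mu$ with $\gamma^\mu$ and with $\Pi^\mu$. With $\alpha=\gamma\cdot\psi$ and $S=(\slashed\Pi-R)^{-1}$, this yields

$$
\begin{aligned}
\psi_\mu&=S\big[j_\mu-\tfrac12\gamma_\mu\gamma\cdot j+(\Pi_\mu+\tfrac12R\gamma_\mu)\alpha\big],\\
\alpha&=\frac2{3R^2}\big[Z-(\Pi-\tfrac12R\gamma)\cdot j\big],\qquad Z=e_a\big(if^{\mu\nu}\gamma_\nu\psi_\mu+\tfrac12\sigma f\,\alpha\big).
\end{aligned}\tag{A6}
$$

Set $j_\mu=k_\mu u$. At $f=0$, and up to terms proportional to $p_\mu$, which $f$ annihilates,

$$
\begin{aligned}
&W_{\mu\nu}k^\nu u=G(k_\mu A+\gamma_\mu C)u,\qquad A=(z+R)(\alpha-1)+2\beta,\qquad C=(z-R)\beta,\\
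&\alpha=\frac{R(M-z)-2y}{3R^2},\qquad\beta=-\frac13\Big(M-z+\frac yR\Big).
\end{aligned}\tag{A7}
$$

Equation (A6) also gives $\frac i2f_{\mu\nu}W^{\mu\nu}=S(\sigma f/6-i\slashed w/3R)$. The $D^2$ term of Eq. (A1) is $-2(1\wedge C)D^2G$. These two results determine $\Phi$.

For the baryon line, Eq. (A6) gives to first order in $f$

$$k_\mu W^{\mu\nu}k_\nu=S\star\Upsilon-\frac2{3R^2}S\big(y+\tfrac12R\slashed k\big)Z,\qquad\Upsilon=\frac23\Big(\frac{y^2}{R^2}-k^2\Big).\tag{A8}$$

The derivative term of the star product drops out, since $\bar u\slashed wu=P\cdot w=0$. From Eq. (A7), $Z=e_aG(i\slashed wA+\sigma f\,\tilde C)u$ with $\tilde C=C+\frac12(P^2-R^2)\alpha$. On the left, $\bar u(z+R)(y+\frac12R\slashed k)=\bar uH$ with $H=y(z+2R)-\frac12Rh$. Hence

$$
\begin{aligned}
\Phi_{3/2}&=\Big\langle\Big[\frac23(E+R)+\frac{4\mathbf k^2}{9R}\Big]DG+\frac89\Big(M+R+\frac yR\Big)\mathbf k^2D^2G\Big\rangle,\\
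\Psi_{3/2}&=-\Big\langle\Big[2(E+R)\Upsilon+\frac8{3R^2}\big(H\wedge A+H\circ\tilde C\big)\Big]DG^2\Big\rangle,\\
T^V_{3/2}&=\langle E\Upsilon DG\rangle,\qquad T_{3/2}=\langle(E+R)\Upsilon DG\rangle .
\end{aligned}\tag{A9}
$$

**Magnetic vertices in the loop.** A vertex $\delta{\cal L}$ from Eq. (3) changes the baryon line by minus its value between the internal wave functions. These are $\gamma_5Ghu$ for spin 1/2 and Eq. (A7) for spin 3/2. With Eq. (A3),

$$
V_{ab}=\langle N_{ab}\,DG_aG_b\rangle,\qquad
N_{ab}=\begin{cases}h_a\circ h_b&(\frac12,\frac12),\\
2(A_a\wedge h_b-C_a\circ h_b)&(\frac32,\frac12),\\
2(C_a\wedge A_b-A_a\wedge C_b+C_a\circ C_b)&(\frac32,\frac32),\end{cases}\tag{A10}
$$

and $V_{ba}=V_{ab}$.

**Tadpoles.** Contracting two mesons in $\frac12(u^\dagger Qu+uQu^\dagger)$ shifts $Q$ by $-\sum_\phi\tau_\phi L_\phi/32\pi^2F^2$. The antisymmetric part of Eq. (A1) gives $[u_\mu,u_\nu]\to-2if_{\mu\nu}\sum_\phi\tau_\phi L_\phi/16\pi^2F^2$. These produce the third term of Eq. (5).

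**Integration.** All numerators are polynomials in $E$ and $\mathbf k^2$. Double and unequal poles follow from $D^2=\partial_{m^2}D$, $G^2=\partial_{R^2}G$ and $G_aG_b=(G_a-G_b)/(R_a^2-R_b^2)$, applied to the denominators only. To evaluate $\langle N\,DG\rangle$, put $E=(1-x)M-l_0$, drop odd powers of $l_0$, and replace

$$l_0^{2i}(\mathbf k^2)^j\to(-1)^i\big(\tfrac12\big)_i\big(\tfrac{d-1}2\big)_j\,\Gamma\big(2-\tfrac d2-i-j\big)\Delta^{d/2-2+i+j}.\tag{A11}$$

Here $(\cdot)_i$ is the rising factorial and $\Delta=M^2x^2+2M\hat\delta x+m^2$. Then integrate $x$ from 0 to 1.

**Expansion.** The nonanalytic part is obtained by extending $x$ to infinity; the remainder is a power series in $m^2$ and $\delta$ [15]. With $\rho=Mx$ and $\lambda=1$, the dimensionally regularized integrals $\int_0^\infty d\rho\,\ln\Delta$ and $\int_0^\infty d\rho\,\Delta(\ln\Delta-1)$ are ${\cal K}$ and ${\cal J}$ of Eq. (6). Up to polynomials,

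$$\langle\mathbf k^2DG\rangle\simeq\frac{3{\cal J}}{2M},\qquad\langle\mathbf k^2DG_aG_b\rangle\simeq\frac{3{\cal J}[\delta_a,\delta_b]}{4M^2}.$$

For $k\sim\delta\sim p$ one has

$$h_1\simeq2M,\quad C_1\simeq-\tfrac23M,\quad H_1\simeq-M^2,\quad A_0+A_1E\simeq-2M,\quad\Upsilon\simeq\tfrac23\mathbf k^2 .$$

The values of $h$, $C$ and $H$ at $z=E$ are subleading. The numerators of $T$ become $\frac23n_aM\mathbf k^2$. Those of $V$ become $\frac43v_{ab}M^2\mathbf k^2$, and those of $\Psi$ become $\frac43v_{aa}M\mathbf k^2$.

Only $\Phi$ is needed to first order in $1/M$. Up to polynomials,

$$\Phi_{1/2}=2\int dx\,[x(M+2R)-M-R]\ln\Delta,\qquad\Phi_{3/2}\simeq-\tfrac13\Phi_{1/2}+\tfrac43M\int dx\,x\ln\Delta .$$

Substituting $\int dx\ln\Delta\to{\cal K}/M$ and $\int dx\,x\ln\Delta\to{\cal J}'/2M^2$ completes the derivation of Eq. (7).

**Checks.** For a degenerate isodoublet, with $b_r=2c_4$, Eqs. (5) and (7) give the known nonanalytic terms of the isovector anomalous moment of the nucleon [25]:

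$$-\frac{g_A^2Mm}{4\pi F^2}-\big[7g_A^2+(1+2g_A^2)\kappa_v-4Mc_4\big]\frac{m^2\ln m}{8\pi^2F^2}.$$

The spin-3/2 minimal terms can be compared with Ref. [13] through their two-particle cut. We set $M=1$ and measure the cut in units of that of $\langle DG\rangle$.

- The coefficient of $e_\phi$, namely $\Phi-\partial_MT+T^V$, has the cut $2(E+R)[4E^2-4E(R+1)+2R^2+R]/3R^2$, with $E=(1+R^2-m^2)/2$. The identically normalized $H^{(c)}$ exceeds this by $16(E+R)\mathbf k^2/9R^2$. This higher order difference is the effect of the graphs with the photon at the meson–baryon vertex, which that work does not include.
- The coefficient of $e_a$ agrees with $H^{(e)}$ at the two algebraic test points $(R,m^2)=(2,-1)$ and $(3,8)$. Both expressions give $575/54$ and $2944/729$ there.

## REFERENCES

[1] ALADDIN Collaboration, Letter of Intent, CERN-LHCC-2024-011.
[2] A. S. Fomin *et al.*, arXiv:1909.04654.
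[3] K. U. Can, G. Erkol, B. Isildak, M. Oka and T. T. Takahashi, JHEP **05** (2014) 125.
[4] H. Bahtiyar, K. U. Can, G. Erkol, M. Oka and T. T. Takahashi, Phys. Lett. B **772**, 121 (2017).
[5] X.-Y. Lan, W.-Z. Hou, L.-C. Gui, W. Qin, J. Liang, J. Shi and L.-S. Lu, arXiv:2611.36141.
[6] J. Franklin, D. B. Lichtenberg, W. Namgung and D. Carydas, Phys. Rev. D **24**, 2910 (1981).
[7] G.-S. Yang and H.-Ch. Kim, arXiv:1802.05416.
[8] H. Mutuk, arXiv:2611.12373.
[9] M. J. Savage, Phys. Lett. B **326**, 303 (1994).
[10] M. C. Bañuls, I. Scimemi, J. Bernabéu, V. Giménez and A. Pich, Phys. Rev. D **61**, 074007 (2000).
[11] G.-J. Wang, L. Meng, H.-S. Li, Z.-W. Liu and S.-L. Zhu, arXiv:1803.00229.
[12] G.-J. Wang, L. Meng and S.-L. Zhu, Phys. Rev. D **99**, 034021 (2019).
[13] R.-X. Shi, Y. Xiao and L.-S. Geng, arXiv:1812.07833.
[14] E. Jenkins and A. V. Manohar, Phys. Lett. B **255**, 558 (1991).
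[15] T. Becher and H. Leutwyler, Eur. Phys. J. C **9**, 643 (1999).
[16] T. Fuchs, J. Gegelia, G. Japaridze and S. Scherer, Phys. Rev. D **68**, 056005 (2003).
[17] Y. Xiao, X.-L. Ren, J.-X. Lu, L.-S. Geng and U.-G. Meißner, arXiv:1803.04251.
[18] T. R. Hemmert, B. R. Holstein and J. Kambor, J. Phys. G **24**, 1831 (1998).
[19] T.-M. Yan *et al.*, Phys. Rev. D **46**, 1148 (1992); P. Cho, Phys. Lett. B **285**, 145 (1992).
[20] C. G. Boyd, M. Lu and M. J. Savage, arXiv:hep-ph/9612441.
[21] E. Jenkins, M. Luke, A. V. Manohar and M. J. Savage, arXiv:hep-ph/9212226.
[22] H. Liu *et al.*, arXiv:2303.17865.
[23] J. Schwinger, Phys. Rev. **82**, 664 (1951).
[24] G. Velo and D. Zwanziger, Phys. Rev. **186**, 1337 (1969).
[25] B. Kubis and U.-G. Meißner, Nucl. Phys. A **679**, 698 (2001).
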